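\documentclass[12pt]{amsproc}
\usepackage{amssymb, hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\newcommand{\A}{\mathbf A}
\newcommand{\B}{\mathbf B}
\newcommand{\bg}{\mathbf g}
\newcommand{\bp}{\mathbf p}
\newcommand{\Z}{\mathbf Z}
\newcommand{\inv}{^{-1}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}

\title[Similarity by a trace argument]{Similarity over local rings of length two\\by a trace argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

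\begin{document}

\begin{abstract}
  Let $A$ be a square matrix over the residue field $k$ of a local principal ideal ring $R$ of length two.
  Prasad, Singla and Spallone proved that the similarity classes over $R$ lying above $A$ correspond to the orbits of the centralizer of $A$ on the self-extensions of the $k[t]$-module defined by $A$.
  We give a short proof of this theorem, and of the accompanying description of centralizers, by elementary linear algebra.
  The essential point is that $A$ can be lifted to $R$ together with everything that commutes with it.
  Earlier proofs obtain this by decomposing the module into cyclic summands and determining the homomorphisms between them.
  We obtain it from the fact that a strictly block triangular matrix has trace zero.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $R$ be a commutative local principal ideal ring of length two, such as $\Z/4\Z$ or $k[x]/x^2$, and let $k$ be its residue field.
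Similar matrices over $R$ have similar reductions over $k$.
The similarity problem in $M_n(R)$ therefore asks, for each $A\in M_n(k)$, for the classes which reduce to the class of $A$.

Write $Z_A$ and $G_A$ for the centralizers of $A$ in $M_n(k)$ and $\GL_n(k)$, and $M^A$ for the $k[t]$-module $k^n$ on which $t$ acts by $A$.
Singla \cite{thesis,note} showed that, for finite $k$, the class equation of $\GL_n(R)$ is determined by $k$.
Jambor and Plesken \cite{JP} parametrized the classes above $A$ by the $G_A$-orbits in the dual space of $Z_A$.
The main theorem of Prasad, Singla and Spallone \cite[Theorems~2.13 and~3.2]{PSS} parametrizes them by the $G_A$-orbits in $\Ext^1_{k[t]}(M^A,M^A)$, and reads off their centralizers from the stabilizers.
It underlies the classification of similarity classes for $n\leq 4$ in \cite{PSS}, and for $n=5$ by Mukherjee, Sachdeva and Varghese \cite{MSV}.

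All three approaches depend on the existence of what we shall call a \emph{good lift} of $A$: a lift $\A_0\in M_n(R)$ such that each element of $Z_A$ lifts to a matrix commuting with $\A_0$.
Singla \cite[Lemma~5.1.1]{thesis} constructs it from the block Jordan form and the Toeplitz description of its centralizer.
The proof in \cite[Lemma~2.8]{PSS}, which follows \cite[Lemma~6]{JP}, uses elementary divisors.
The shortest version known to us is that of De~Clercq \cite[Section~3]{DC}, who uses invariant factors.
Each of these arguments invokes the structure theorem for $k[t]$-modules, lifts the cyclic summands compatibly, and then determines and lifts the homomorphisms between pairs of summands.

\subsection{An outline of the argument}
Our construction of a good lift (Section~\ref{sec:good}) needs none of these three steps.
It uses only one piece of information about $Z_A$, namely that it preserves the kernel of a polynomial in $A$.
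When a subspace is preserved by $Z_A$, good lifts on the subspace and on the quotient may be joined \emph{in any way whatever}, because the resulting error is strictly block triangular and hence orthogonal to $Z_A$ under the trace form (Lemma~\ref{lemma:glue}).
Induction on $n$ then finishes the construction.

In Section~\ref{sec:main} we observe that comparing two lifts of $A$ and comparing two self-extensions of $M^A$ lead to one and the same linear equation.
This gives the correspondence (Theorem~\ref{theorem:main}) and the centralizers (Theorem~\ref{theorem:centralizer}) over an arbitrary residue field.
The exact sequence of $\Ext$ groups used in \cite{PSS} is not needed, and a Baer sum appears only when we check that our bijection coincides with theirs.
Section~\ref{sec:nonprincipal} removes the assumption that $R$ is principal.

\begin{remark}
  The theorems are those of \cite{PSS}; our contribution is the proof in Section~\ref{sec:good}.
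  Passing from a good lift to the orbits by a direct calculation is the method of \cite{JP} and \cite{thesis,note}.
  The trace criterion (\ref{eq:trace}) is classical, and the trace form is also applied to commutator equations modulo the square of a prime by Mamani-Velasco and Tikaradze \cite{MT}.
  The use of a flag has two antecedents.
  For nilpotent $A$, the vanishing on which we rely is a familiar property of Richardson elements \cite{Richardson}, for the parabolic subalgebra preserving the kernels of the powers of $A$.
  In the dual problem of extending characters, Stasinski and Vera-Gajardo \cite{SV} similarly use a unipotent radical on whose Lie algebra a given functional vanishes.

  The constructions of good lifts in \cite{PSS} and \cite{DC} work over any commutative ring which maps onto $k$.
  Ours uses the fact that the maximal ideal has square zero, which holds in all the theorems considered here.
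\end{remark}

\section{The good lifts of a matrix}
\label{sec:good}
Fix a generator $\pi$ of the maximal ideal of $R$, and write $r$ for reduction modulo $\pi$.
A boldface letter denotes a lift of the corresponding ordinary letter.
If $X$ is a matrix or vector over $k$, then $\pi X$ stands for $\pi$ times any lift of $X$.
The map $X\mapsto \pi X$ is a bijection onto the kernel of $r$, and
\begin{equation*}
  \B\,(\pi X)=\pi BX,\qquad (\pi X)\,\B=\pi XB.
\end{equation*}
Every lift of an invertible matrix is invertible.
For each monic irreducible $p\in k[t]$, fix a monic lift $\bp\in R[t]$.

Put $[A,Y]=AY-YA$.
The identity $\tr([A,Y]C)=\tr(Y[C,A])$ shows that $Z_A$ is the orthogonal complement of the subspace $[A,M_n(k)]$ for the nondegenerate form $(X,C)\mapsto\tr(XC)$.
Taking orthogonal complements once more gives
\begin{equation}
  \label{eq:trace}
  [A,M_n(k)]=\{N\in M_n(k)\mid \tr(NC)=0\text{ for all }C\in Z_A\}.
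\end{equation}

\begin{defn}
  A lift $\A$ of $A$ is \emph{good} if every $B\in Z_A$ has a lift which commutes with $\A$.
\end{defn}
In other words, every endomorphism of $M^A$ lifts to the $R[t]$-module $M^\A$, which is $R^n$ with $t$ acting by $\A$.
Goodness is thus a property of the module $M^\A$, and we use the word for modules too.
Since every change of basis over $k$ lifts to $R$, we may replace $A$ by a similar matrix when looking for a good lift.

\begin{example}
  \label{example:field}
  The module $(R[t]/\bp)^d$ is good.
  Indeed, it is free over $R$, and an endomorphism of its reduction is a $d\times d$ matrix over $k[t]/p$, which can be lifted entry by entry to $R[t]/\bp$.
\end{example}

\begin{lemma}
  \label{lemma:glue}
  Let
  \begin{equation*}
    \A=\mat{\A_1}{*}{0}{\A_2},
  \end{equation*}
  where $\A_1$ and $\A_2$ are good.
  If every element of $Z_A$ is block upper triangular, with these block sizes, then $\A$ is good.
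\end{lemma}
\begin{proof}
  Let $B\in Z_A$.
  Its diagonal blocks commute with $A_1$ and $A_2$ respectively, so they have lifts commuting with $\A_1$ and $\A_2$.
  Complete these to a block upper triangular lift $\B$ of $B$.
  Then
  \begin{equation*}
    [\A,\B]=\pi N,\quad\text{where } N=\mat 0*00.
  \end{equation*}
  For every $C\in Z_A$ the product $NC$ has the same shape as $N$, and hence has trace zero.
  By (\ref{eq:trace}), $N=[A,Y]$ for some $Y$.
  The lift $\B-\pi Y$ of $B$ commutes with $\A$.
\end{proof}

\begin{theorem}
  \label{theorem:good}
  Every $A\in M_n(k)$ has a good lift.
\end{theorem}
\begin{proof}
  We use induction on $n$.
  Let $p$ be a monic irreducible factor of the minimal polynomial of $A$.
  Then $V=\ker p(A)$ is nonzero and is preserved by $Z_A$.
  In a basis of $k^n$ which begins with a basis of $V$, all the elements of $Z_A$, including $A$, are block upper triangular.
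  Since $V$ is a vector space over the field $k[t]/p$, the first diagonal block of $A$ has a good lift by Example~\ref{example:field}.
  The second, if it is present, has one by induction.
  Lift the upper right block arbitrarily and apply Lemma~\ref{lemma:glue}.
\end{proof}

The next lemma serves only to show that the particular lift chosen in \cite{PSS} is an instance of this construction.
Let $C_f$ denote the companion matrix of a monic polynomial $f$.
A matrix in \emph{primary rational normal form} is a direct sum $\bigoplus_j C_{p_j^{\lambda_j}}$, where the $p_j$ are monic, irreducible and not necessarily distinct, and $\lambda_j\geq 1$.

\begin{lemma}
  \label{lemma:normal}
  The lift $\bigoplus_j C_{\bp_j^{\lambda_j}}$ of $A=\bigoplus_j C_{p_j^{\lambda_j}}$ is good.
\end{lemma}
\begin{proof}
  The module in question is $L=\bigoplus_j R[t]/\bp_j^{\lambda_j}$.
  Put $p=p_1$, and let $L'$ be the submodule generated by the elements $\bp^{\lambda_j-1}$ in the summands with $p_j=p$.
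  Its image in $M^A$ is $\ker p(A)$.
  As $\bp$ is monic, $L'\cong(R[t]/\bp)^d$ for some $d$, so $L'$ is good.
  The quotient $L/L'$ is obtained from $L$ by lowering these exponents $\lambda_j$ by one.
  It is therefore free over $R$, and good by induction on $\sum_j\lambda_j$.
  Apply Lemma~\ref{lemma:glue} in an $R$-basis of $L$ which extends a basis of $L'$.
\end{proof}

\section{The similarity class associated to an extension}
\label{sec:main}
Fix $A\in M_n(k)$ and any good lift $\A_0$ of $A$.
The lifts of $A$ are the matrices $\A_0+\pi X$ with $X\in M_n(k)$.

The self-extensions of $M^A$ are described by the same parameter.
Let $\xi_X\in E_A=\Ext^1_{k[t]}(M^A,M^A)$ be the class of the extension
\begin{equation*}
  0\to M^A\to M^{D_X}\to M^A\to 0,\qquad D_X=\mat AX0A,
\end{equation*}
whose maps are $u\mapsto(u,0)$ and $(u,v)\mapsto v$.
Every extension splits over $k$, so every element of $E_A$ has this form.
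The group $G_A$ acts on $E_A$ in the usual way: ${}^g\xi=\xi'$ if some homomorphism from the middle term of $\xi$ to that of $\xi'$ induces $g$ on both the submodule and the quotient.
For $g=1$ this is the definition of equivalence of extensions.

\begin{lemma}
  \label{lemma:equation}
  For $g\in G_A$ and $X,X'\in M_n(k)$, the following are equivalent:
  \begin{enumerate}
  \item $gX-X'g=[A,Y]$ for some $Y\in M_n(k)$;
  \item ${}^g\xi_X=\xi_{X'}$;
  \item some lift of $g$ conjugates $\A_0+\pi X$ to $\A_0+\pi X'$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The $k$-linear maps which induce $g$ on both ends of the extensions are the matrices $\left(\begin{smallmatrix}g&Y\\0&g\end{smallmatrix}\right)$, and
  \begin{equation*}
    \mat gY0g D_X-D_{X'}\mat gY0g=\mat 0{gX-X'g-[A,Y]}00.
  \end{equation*}
  So (1) and (2) are equivalent.
  Choose a lift $\bg$ of $g$ which commutes with $\A_0$.
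  The lifts of $g$ are the matrices $\bg+\pi Y$, and
  \begin{multline*}
    (\bg+\pi Y)(\A_0+\pi X)-(\A_0+\pi X')(\bg+\pi Y)\\
    =\pi\big(gX-X'g-[A,Y]\big).
  \end{multline*}
  So (1) and (3) are equivalent.
\end{proof}

\begin{defn}
  \label{defn:class}
  For $\xi=\xi_X\in E_A$, put $\A_\xi=\A_0+\pi X$.
  By Lemma~\ref{lemma:equation} with $g=1$, the class $\xi$ determines $\A_\xi$ up to conjugation by lifts of the identity matrix.
\end{defn}

\begin{remark}
  This agrees with \cite[Definition~2.12]{PSS}.
  There one forms the Baer sum, over $R[t]$, of $\xi$ and
  \begin{equation*}
    0\to M^A\xrightarrow{\pi}M^{\A_0}\xrightarrow{r}M^A\to 0,
  \end{equation*}
  and takes the matrix of $t$ on its middle term in a basis lifting the standard one.
  For $\xi=\xi_X$, this middle term is $F/\Delta$, where
  \begin{equation*}
    F=\{(u,v,w)\in k^n\oplus k^n\oplus R^n\mid r(w)=v\},
  \end{equation*}
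  $\Delta=\{(u,0,-\pi u)\mid u\in k^n\}$, and $t(u,v,w)=(Au+Xv,Av,\A_0w)$.
  The $R$-linear map $(u,v,w)\mapsto w+\pi u$ sends $F$ onto $R^n$ with kernel $\Delta$, and respects the projections to $M^A$.
  It carries $t$ to $\A_0+\pi X$, because
  \begin{equation*}
    \A_0w+\pi(Au+Xv)=(\A_0+\pi X)(w+\pi u).
  \end{equation*}
\end{remark}

We can now prove the main theorem.
The word ``canonical'' has the same meaning as in \cite{PSS}: no choices are made beyond the generator $\pi$ and, in characteristic zero, an identification of $R$ with $k[x]/x^2$.
(Such an identification exists by \cite[Ch.~II, \S4]{Serre}.)

\begin{theorem}
  \label{theorem:main}
  Sending $\xi$ to $\A_\xi$ defines a bijection between the $G_A$-orbits in $\Ext^1_{k[t]}(M^A,M^A)$ and the similarity classes in $M_n(R)$ whose reduction is the class of $A$.
  For a perfect field $k$ and a matrix $A$ in primary rational normal form, there is a canonical choice of $\A_0$, and hence of the bijection.
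\end{theorem}
\begin{proof}
  Since $\GL_n(R)$ maps onto $\GL_n(k)$, each class above that of $A$ contains a lift $\A_0+\pi X$ of $A$.
  A matrix which conjugates one lift of $A$ to another reduces to an element of $G_A$.
  By Lemma~\ref{lemma:equation}, the lifts $\A_0+\pi X$ and $\A_0+\pi X'$ are therefore similar precisely when $\xi_X$ and $\xi_{X'}$ lie in the same $G_A$-orbit.
  This proves the first assertion.

  For the second, take $\A_0$ from Lemma~\ref{lemma:normal}.
  It depends only on the polynomials $\bp$, which we obtain by lifting the coefficients of $p$ as follows.
  In characteristic zero, lift them to constants in $k[x]/x^2$.
  In characteristic $\ell>0$, use the Teichm\"uller lift, which sends $a=b^\ell$ to $\mathbf b^\ell$.
  This does not depend on the lift $\mathbf b$ of $b$, since $\ell\pi=\pi^2=0$.
  These are also the choices made in \cite{PSS}.
\end{proof}

\begin{remark}
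  Lemma~\ref{lemma:equation} identifies $E_A$ with $M_n(k)/[A,M_n(k)]$, on which $G_A$ acts by conjugation.
  By (\ref{eq:trace}), this space is dual to $Z_A$.
  Thus Theorem~\ref{theorem:main} also gives the parametrization of \cite{JP}.
\end{remark}

\section{Centralizers}
\label{sec:centralizers}
Write $\mathbf G_\xi$ for the group of invertible matrices over $R$ which commute with $\A_\xi$.

\begin{theorem}
  \label{theorem:centralizer}
  For each $\xi\in E_A$, the sequence
  \begin{equation*}
    0\to Z_A\xrightarrow{\;Y\mapsto 1+\pi Y\;}\mathbf G_\xi\xrightarrow{\;r\;}\Stab_{G_A}\xi\to 1
  \end{equation*}
  is exact.
  In particular, $|\mathbf G_\xi|=|Z_A|\,|\Stab_{G_A}\xi|$.
\end{theorem}
\begin{proof}
  We have $r(\mathbf G_\xi)\subset G_A$, and Lemma~\ref{lemma:equation} with $X'=X$ shows that $r(\mathbf G_\xi)$ is the stabilizer of $\xi$.
  The kernel is as stated because $[\A_\xi,1+\pi Y]=\pi[A,Y]$.
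\end{proof}

\begin{cor}[{\cite[Theorem~3.5]{PSS}}]
  If $R'$ is another local principal ideal ring of length two with residue field $k$, then the similarity classes above $A$ in $M_n(R)$ and in $M_n(R')$ are in a bijection which preserves their cardinalities.
\end{cor}
\begin{proof}
  Match the two classes attached to each orbit in $E_A$.
  Over either ring, the lifts of $A$ in the class of $\A_\xi$ are indexed by the matrices $X$ for which $\xi_X$ lies in the orbit of $\xi$.
  Conjugation shows that the class contains equally many lifts of every matrix similar to $A$.
  Its cardinality is thus independent of the ring.
\end{proof}

\begin{remark}
  The groups $\Hom$ and $\Ext^1$ between two different primary parts of $M^A$ vanish, being annihilated by two coprime polynomials.
  Hence $G_A$, $E_A$, the orbits and the stabilizers are all products over the primary parts.
  This is the reduction to the primary case with which the explicit computations of \cite{PSS} begin.
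\end{remark}

\section{Rings which are not principal}
\label{sec:nonprincipal}
Now let $R$ be any commutative local ring whose maximal ideal $P$ has square zero.
The same argument proves the extension of Theorem~\ref{theorem:main} outlined in \cite[Section~10]{PSS}.

\begin{theorem}
  The similarity classes in $M_n(R)$ above the class of $A$ correspond bijectively to the $G_A$-orbits in $E_A\otimes_k P$.
\end{theorem}
\begin{proof}
  Choose a $k$-basis $(\pi_i)$ of $P$.
  A matrix with reduction zero is uniquely a finite sum $\sum_i\pi_iX_i$ with $X_i\in M_n(k)$.
  In the proof of Lemma~\ref{lemma:glue} we now have $[\A,\B]=\sum_i\pi_iN_i$, with each $N_i$ strictly block upper triangular.
  Write $N_i=[A,Y_i]$, taking $Y_i=0$ when $N_i=0$, and replace $\B$ by $\B-\sum_i\pi_iY_i$.
  So the lemma remains true, and Theorem~\ref{theorem:good} supplies a good lift $\A_0$ as before.

  The calculation in Lemma~\ref{lemma:equation}, applied to the coefficient of each $\pi_i$, shows that some lift of $g\in G_A$ conjugates $\A_0+\sum_i\pi_iX_i$ to $\A_0+\sum_i\pi_iX'_i$ if and only if ${}^g\xi_{X_i}=\xi_{X'_i}$ for all $i$.
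  As in Theorem~\ref{theorem:main}, it follows that $\sum_i\xi_{X_i}\otimes\pi_i\mapsto\A_0+\sum_i\pi_iX_i$ induces the required bijection.
\end{proof}

\end{document}
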